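# A polynomial bound for critical sets of harmonic functions up to the boundary of a $C^1$-Dini domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $u$ be harmonic in a $C^1$-Dini domain in $\mathbb R^d$ and vanish on an open piece of the boundary. Kenig and Zhao bounded the $(d-2)$-dimensional Minkowski content of its singular set by an unspecified function of the frequency $\Lambda$. We prove the bound $C\Lambda^p$ for the whole critical set, with $p$ depending only on $d$.

## 1. Introduction

Let $d\ge3$ and $k=d-2$. Let $D=\{(x,X_d):X_d>\varphi(x)\}$, where $\varphi(0)=0$, $|\nabla\varphi|\le 1/20$ on the unit ball, and
$$|\nabla\varphi(x)-\nabla\varphi(y)|\le\theta(|x-y|),\qquad \int_0^1\theta(s)\frac{ds}s<\infty ,$$
with $\theta$ positive and nondecreasing. Let $u\not\equiv0$ be harmonic in $D\cap B_1$ and vanish continuously on $\partial D\cap B_1$. Then $u$ is $C^1$ up to the boundary. We extend it by zero. Its critical, singular and effective critical sets are
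$$\mathcal C(u)=\{X\in\overline D:\nabla u(X)=0\},\qquad \mathcal S(u)=\mathcal C(u)\cap\{u=0\},$$
$$\mathcal C_r(u)=\Big\{X\in\overline D:|\nabla u(X)|\le\tfrac12\sup_{D\cap B(X,r)}|\nabla u|\Big\}.$$

**Previous results.** Here $\Lambda$ bounds the frequency or the doubling index.

- Kenig and Zhao [KZ1] proved that $\mathcal S(u)$ is $k$-rectifiable, with upper Minkowski content at most $C(\Lambda)$. Their constant comes from compactness arguments. The Dini condition cannot be dropped [KZ2].
- The critical set was bounded in $C^{1,\alpha}$ domains in [KZ3], and in Dini domains by Jiang and Wang [JW]. Wang and Zhu [WZ] obtained related bounds for singular sets. The estimate behind [JW] has the form $C^{\Lambda^2}r_\Lambda^{-d}$, where $r_\Lambda$ is the scale at which the Dini integral falls to $C^{-\Lambda^2}$. This is $e^{C\Lambda^2}$ in the Hölder case and can be far larger in general.
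- In the interior, the bound $C^{\Lambda^2}$ of Naber and Valtorta [NV1] was recently improved to $C\Lambda^2\log^2(2+\Lambda)$ by Shen and Zhuge [SZ], and to the sharp $C\Lambda^2$ by Foster, Greilhuber, Jiang and Wang [FGJW]. Both proofs use analyticity, which is unavailable at a non-analytic boundary. Summing these bounds over all Whitney cubes gives a divergent series.

**Theorem 1.** *There is $p=p(d)$ with the following property. Suppose $\Lambda\ge1$ and $\int_{B_1}u^2\le e^\Lambda\int_{B_{1/2}}u^2$. Then, with $C=C(d,\theta)$:*

*(a) For $0<r<1/4$, the $r$-neighbourhood of $\{X\in\mathcal C_r(u)\cap B_{1/2}:\operatorname{dist}(X,\partial D)\le r\}$ has volume at most $C\Lambda^pr^2$.*

*(b) The Hausdorff measure and the upper Minkowski content of the critical set satisfy*
$$\mathcal H^{d-2}(\mathcal C(u)\cap B_{1/2})+\mathcal M^{d-2,*}(\mathcal C(u)\cap B_{1/2})\le C\Lambda^p .$$

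For $(u,D)$ in the class $\mathfrak H(R,\Lambda)$ of [KZ1], the doubling inequality of that paper gives our hypothesis on $B_{3R}$, with $C(1+\Lambda)$ in place of $\Lambda$. So their bound for $\mathcal S(u)$ becomes $C(1+\Lambda)^p$.

To my knowledge, no polynomial bound up to the boundary was known for $d\geq3$, even in $C^\infty$ domains. Polynomial growth is the right order: the function $e^{\sqrt2mX_2}\cos(mX_1)\sin(mX_d)$ in a half-space forces $p\ge2$ in (b). Our exponent is not explicit, and we do not prove that $p=2$.

**Method.** If the bound fails, we pass to a cube where it fails most. There the critical set carries a Frostman measure concentrated on points whose doubling index $N$ is almost maximal. We control the flatness of these points by the *relative* drop of $N$, with constants independent of $N$. A stopping-time argument then shows that the measure has too little mass.

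We use the star-shaped centres of Kukavica and Nyström [KN], the ball covering behind Logunov's simplex lemma [L], Carleman's method, and cone splitting and Reifenberg estimates in the style of [NV1, NV2]. Stopping at low density follows David, Semmes and Léger. Reducing to interior estimates on Whitney cubes follows the work of Logunov, Malinnikova, Nadirashvili and Nazarov on nodal sets.

## 2. Tools

Constants $c,C$, and those in $\lesssim$ and $O(\cdot)$, depend only on $d$ unless indicated. Points of $\mathbb R^{d-1}$ are written in lower case, and $\hat a=(a,\varphi(a))$. The outer normal is $\mathbf n$, and $\nu=u^2\,dX$. We quote three results.

**(R) Regularity** [DEK]. Up to the boundary, $\nabla u$ and its modulus of continuity are locally bounded in terms of $d$, $\theta$ and $\sup|u|$.

If $\theta_i(1)+\int_0^1\theta_i\,ds/s\to0$, then $\sum\theta_i$ is Dini along a subsequence. So bounded solutions in such a sequence of domains subconverge locally in $C^1$. In particular, the gradient bound has a dimensional constant when the Dini integral is small.

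**(DR) Discrete Reifenberg theorem** [NV2]. Let the balls $B(b,r_b)$ be disjoint, with $b\in B_1$ and $r_b\le1/5$. Let $\sigma$ give mass $r_b^k$ to each $b$. Put
$$\beta_\sigma(b,r)^2=\inf_Vr^{-k-2}\int_{B(b,r)}\operatorname{dist}(\cdot,V)^2d\sigma,$$
where $V$ ranges over $k$-planes. If $\int_B\int_0^s\beta_\sigma(b,r)^2\frac{dr}r\,d\sigma(b)\le cs^k$ for every ball $B$ of every radius $s$, then $\sum r_b^k\le C$.

**(I) Interior bounds.** Let $h$ be nonconstant and harmonic in $B_2$, with $\sup_{B_2}|\nabla h|\le e^M\sup_{B_1}|\nabla h|$. Then $\mathcal H^k(\mathcal C(h)\cap B_1)\le CM^2$ [FGJW]; the bound of [SZ] would serve equally well. Also, the $r$-neighbourhood of $\mathcal C(h)\cap B_1$ has volume at most $C(d,M)r^2$ for $r\le1$ [NV1]. We need (I) only for part (b).

**Star centres.** Call $Z\in D$ a *star centre for the radius $R$* if $(X-Z)\cdot\mathbf n\ge0$ on $\partial D\cap B(Z,R)$. This holds for $Z=\hat a+he_d$ whenever $h\ge R\theta(R)$. For $B=B(Z,r)$ with $r\le R$, put
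$$E_Zu=(X-Z)\cdot\nabla u,\qquad f(Z,r)=\frac1{\nu(B)}\int_Bu\,E_Zu .$$
By Rellich's identity, $H(s)=\int_{S^{d-1}}u(Z+e^s\xi)^2d\xi$ satisfies $H'=2\int uE_Zu\ge0$ and $H''\ge4\int(E_Zu)^2$; see [KZ1, §6]. Integrating over radii gives
$$r\partial_r\log\nu(B)=d+2f,\qquad r\partial_rf\ge\frac2{\nu(B)}\int_B(E_Zu-fu)^2. \tag{1}$$
Thus $\log\nu(B(Z,r))$ is convex in $\log r$. Define the doubling index
$$n(a,r)=\log_2\frac{\nu(B(\hat a,r))}{\nu(B(\hat a,r/2))}.$$
Take $h=r\theta(r)$. Convexity and the inclusions $B(Z,s-h)\subset B(\hat a,s)\subset B(Z,s+h)$ give, for small $\theta(r)$,
$$n(a,r/2)\le(1+C\theta(r))\,n(a,r). \tag{2}$$

Suppose in addition that $\partial D\cap B$ lies below a nearly horizontal hyperplane $\Pi$ through $Z$. Then
$$r^2\int_B|\nabla_\Pi u|^2\ge(f^2-f)\,\nu(B). \tag{3}$$
To see this, take $Z=0$ and $\Pi=\{X_d=0\}$. The field $X_d(|\nabla u|^2e_d-2\partial_du\,\nabla u)$ has divergence at least $-|\nabla u|^2$. Its flux through $\partial D$ is nonpositive. Its normal component on $\partial B_s$ is at most $s(|\nabla_\Pi u|^2-(\partial_ru)^2)$. Hence
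$$s^2\int_{\partial B_s}|\nabla_\Pi u|^2\ge\int_{\partial B_s}\big((E_Zu)^2-uE_Zu\big).$$
Integration in $s$ and Cauchy–Schwarz give (3).

## 3. Reduction to a packing estimate

Let $p$ be a large power of $4$. Assume now that $u$ is a nonzero solution in $D\cap B_{p^2}$, that $|\nabla\varphi|\le1/p$ there, and that
$$\theta(p^2)+\int_0^{p^2}\theta(s)\frac{ds}s\le\frac1p .$$
For a dyadic cube $Q\subset[0,1)^{d-1}$ of side $\ell(Q)$, let
$$N(Q)=\sup\{n(a,r):\operatorname{dist}(a,Q)\le p\,\ell(Q),\ r\le p\,\ell(Q),\ r\text{ dyadic}\}.$$
The *height* of $(x,X_d)$ is $X_d-\varphi(x)$. Fix a dyadic $r_*\le1$. A dyadic cube $P$ is an *atom* if some point $Z_P$, lying over a point $a_P\in P$, satisfies one of the following:

- $\ell(P)>r_*$, $Z_P\in\mathcal C(u)$, and $Z_P$ has height in $(\ell(P)/2,\ell(P)]$;
- $\ell(P)=r_*$, $Z_P\in\mathcal C_{r_*}(u)$, and $Z_P$ has height at most $r_*$.

We fix such a point and call $a_P$ the *position* of $P$.

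**Proposition 2.** *If $p=p(d)$ is large enough, then $\sum_{\text{atoms }P\subset Q}\ell(P)^k\le N(Q)^p\ell(Q)^k$ for all $Q$.*

*Proof of Theorem 1.* For $Z\in\overline D\cap B_{3/4}$ and $r\le r(\theta)$, convexity at the star centre $Z+re_d/10$ gives
$$\nu(B(Z,2r))\le\nu(B(Z,r))^c\,\nu(B(Z,8r))^{1-c}.$$
A chain of such balls yields $\nu(B(Z,r))\ge e^{-C(r)\Lambda}\nu(B_1)$.

Cover a neighbourhood of $\partial D\cap\overline{B_{1/2}}$ by $C(d,\theta)$ patches which, after a rigid motion and a dilation, are as above. By (2), each has $N_*:=N([0,1)^{d-1})\le C(d,\theta)\Lambda$. Proposition 2, with $r_*$ comparable to the dilated $r$, proves (a) for small $r$. For larger $r$, (a) is trivial. Letting $r_*\to0$ also gives
$$\sum\ell(P)^k\le N_*^p, \tag{4}$$
summed over all $P$ whose Whitney box (heights in $(\ell(P)/2,\ell(P)]$) meets $\mathcal C(u)$.

To use (I) we need doubling for $\nabla u$. Let $Z$ lie over $a$ in a Whitney box. Rescale so that the box has side $1$ and $\sup_{B(\hat a,100)}|u|=1$. We claim that
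$$\sup_{B(Z,1/10)}|\nabla u|\ge\exp(-CN_*^C).$$
Suppose the left side is $e^{-M}$ with $M\ge C'N_*^{C'}$ and $C'$ large. Convexity at $Z$ gives $\sup_{B(Z,1/10)}|u|\ge e^{-CN_*}$, so $\kappa:=|u(Z)|\ge e^{-CN_*}$. Interior three-ball inequalities give $|u-u(Z)|\le Ce^{-cMs^C}$ on $B(\hat a+se_d,s/10)$ for $s\le1$. So $\kappa/2\le|u|\le2\kappa$ on these balls as long as $s\ge C(N_*/M)^c$.

In that range, convexity at $\hat a+se_d$ shows that $U(s)=\kappa^{-1}\sup_{B(\hat a,s)}|u|$ satisfies $U(s)\le CU(10s)^{1-c}$. After $O(\log N_*)$ iterations we have $U\le C$. The gradient bound then gives $U<1/2$ at a comparable scale. For large $C'$ this scale is well inside the range, a contradiction. The claim follows.

By (I), each box in (4) contributes at most $CN_*^C\ell(P)^k$ to $\mathcal H^k(\mathcal C(u))$. Interior three-ball inequalities extend the claim to the boundedly many balls covering the rest of $D\cap B_{1/2}$. This proves the Hausdorff bound, with a larger $p$.

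For the Minkowski content, fix a small $s$ and let $r\to0$. The critical points at height greater than $s$ lie in a compact semianalytic subset of $\mathcal C(u)\cap D$, of dimension at most $k$. Its Minkowski content is a dimensional multiple of its $\mathcal H^k$ measure [F, 3.2.39]. By (I), the boxes with $r<\ell(P)\le 2s$ contribute at most $C(\Lambda)$ times a tail of the series (4). The remaining points are handled by (a). Now let $s\to0$. ∎

## 4. An extremal cube

Suppose Proposition 2 fails for arbitrarily large $p$. We will fix a small dyadic $\varepsilon=\varepsilon(d)$, and then a large dyadic $L=L(d,\varepsilon)$. The notation $o(1)$ refers to $p\to\infty$ and is uniform in all other data.

Choose $Q_0$ maximizing the ratio of the two sides in Proposition 2. Rescale so that $\ell(Q_0)=1$, still writing $r_*$ for the smallest scale, and put $N=N(Q_0)$.

For large $p$ we have $N\ge d+3$. Otherwise, rescale about $\hat a_P$ by $\ell(P)$, for an atom $P\subset Q_0$. By (R), the normalized solutions subconverge in $C^1$ to a nonzero solution in a half-space with growth $O(|X|^{3/2})$. This limit is linear, which contradicts $Z_P\in\mathcal C_{\ell(P)}(u)$.

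Let $\mu$ be the probability measure on the atoms in $Q_0$ with masses proportional to $\ell(P)^k$. The maximal ratio exceeds $1$, so
$$\mu\{P\subset Q\}\le(N(Q)/N)^p\ell(Q)^k\le\ell(Q)^k\quad(Q\subset Q_0),\qquad\mu\{P\}\le N^{-p}\ell(P)^k. \tag{5}$$
In particular, for atoms positioned in a given ball of radius $O(\rho)$,
$$\mu\{\ell(P)\lesssim\rho\}\lesssim\rho^k,\qquad\mu\{s\rho\le\ell(P)\lesssim\rho\}\lesssim N^{-p}s^{-1}\rho^k. \tag{6}$$

From now on, all points of $\mathbb R^{d-1}$ are within bounded distance of $Q_0$ and all radii are at most $p^{3/4}$. Thus $n\le N$ at dyadic radii. Put
$$m(a,r)=N^{-1}\log\nu(B(\hat a,r)).$$
For $r\le\sqrt p$ define the *drop*
$$\delta(a,r)=\theta(2^{12}r)+N^{-1}\sum_{s\text{ dyadic},\ 2^{-10}r\le s\le2^{10}r}|n(a,2s)-n(a,s)|.$$
Set $\delta(a,r)=1$ for $r>\sqrt p$, so that a drop less than $1$ implies $r\le\sqrt p$.

Call $a$ *$\rho$-pinched* if $n(a,s)\ge(1-p^{-1/3})N$ for all dyadic $s\in[2^{-20}\rho,p^{3/4}]$. By (2), such a point satisfies
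$$\sum_{r\text{ dyadic},\ \rho/2\le r\le\sqrt p}\delta(a,r)=o(1). \tag{7}$$

**Lemma 3.** *Let $\delta<1$ and $t\le c$.*

*(a) If $|a-a'|,|r-r'|\le r/4$, then $|m(a,r)-m(a',r')|\lesssim(|a-a'|+|r-r'|)/r+\theta(16r)$.*

*(b) Let $\delta(a,r)\le\delta$, and let $\lambda$ be the value of $n(a,\cdot)$ at the dyadic radius in $[r,2r)$. For $r/100\le s\le100r$,*
$$m(a,s)=m(a,r)+(\lambda/N)\log(s/r)+O(\delta).$$
*Also $d+2f(Z,s)=\lambda+O(N\delta)$ if $Z$ is a star centre for the radius $4s$ with $|Z-\hat a|\lesssim\delta r$ and $|Z-\hat a|=o(r)$.*

*(c) Let $|b-y|\le tr$, $M\ge2$, and $\delta(y,\cdot)\le\delta$ on $[r,Mr]$. For dyadic $s\in[r,Mr]$,*
$$m(y,s)-m(b,s)\lesssim tM^{-1}\log M+\delta\log^2M .$$
*If $b$ satisfies the same drop bound, this holds in absolute value for all $s\in[r/100,100Mr]$.*

*(d) Let $y$ be $r$-pinched with $\delta(y,r)\le\delta$. Suppose $|y_i-y|\le tr$ and $m(y_i,\cdot)\le m(y,\cdot)+\Omega$ on $[r/100,100r]$, where $0\le\Omega\le c$. Let $b=(1-\alpha)y+\alpha\bar y$ with $\alpha\in[0,1]$ and $\bar y\in\operatorname{conv}\{y_i\}$. Then on $[r/10,10r]$,*
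$$m(b,\cdot)\le m(y,\cdot)+C(\alpha\Omega+\delta+t^2+1/N).$$

*Proof.* (a) Compare both balls with balls about the star centre $\hat a+16r\theta(16r)e_d$. There the slope in (1) is $O(N)$, by convexity.

(b) At a nearby star centre, $N^{-1}\log\nu$ is convex in $\log s$. At dyadic radii it is within $O(\delta)$ of the stated affine function. This controls its values and its slope in between.

(c) On dyadic radii, the second differences of $m(b,\cdot)-m(y,\cdot)$ are at least $-C\delta$, by (2). At radii comparable to $Mr$ this function is $O(t/M+\delta)$, by (a). Sum twice. The last assertion follows by symmetry and (b).

(d) Write $\bar y=\sum\lambda_iy_i$ with at most $d$ terms. Every $X\in B(\hat b,s)$ satisfies
$$(1-\alpha)|X-\hat y|^2+\alpha\sum\lambda_i|X-\hat y_i|^2\le s^2(1+Ct^2+Ct\delta).$$
If $\alpha\le1/2$, then $B(\hat b,s)$ is therefore covered by $B(\hat y,s(1+C(\alpha\Omega+t^2+t\delta)))$ and the balls $B(\hat y_i,s\sqrt{1-4\Omega})$. By (b) and $\lambda\ge N/2$, each of these balls obeys the required bound. Adding their measures costs $C/N$. If $\alpha>1/2$, use the radius $s(1+Ct^2+Ct\delta)$ for all the balls. ∎

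**Most atoms are pinched.** Let $\rho\lesssim1$ be dyadic and $\ell(Q)=\rho/p^2$. If $N(Q)>(1-p^{-1/2})N$, then (2) and Lemma 3(a) show that every point of $Q$ is $\rho$-pinched. Otherwise (5) gives $\mu\{P\subset Q\}\le e^{-\sqrt p}\ell(Q)^k$. Hence, by (6), among the atoms with $\ell(P)\lesssim\rho$ positioned in a ball of radius $O(\rho)$,
$$\mu\{\ell(P)>\rho/p^2\ \text{ or }\ a_P\text{ is not }\rho\text{-pinched}\}=o(1)\rho^k. \tag{8}$$

**Marked points.** For a $\rho$-pinched point $a$, let $\tau=\tau(a,\rho)$ be the least number such that, for all $r\ge\rho$:

- **(T1)** $\delta(a,r)\le(\rho/r)^2+\tau^{5/2}(r/\rho)^{1/2}$;
- **(T2)** $\delta(a,r)\le\tau^2r/\rho$;
- **(T3)** $\delta(a,r)\le\tau^2r/(\sqrt N\rho)$ if $\sqrt N\rho\le r\le\sqrt p$.

Writing $\delta_r=\delta(a,r)$ and summing over dyadic $r\in[\rho/2,\sqrt p]$, we have
$$\tau^2\lesssim\Big(\frac\rho{\sqrt p}\Big)^{2/5}+\sum_r\Big[\Big(\frac{\delta_r^2\rho}r\Big)^{2/5}1_{\rho\lesssim r\sqrt{\delta_r}}+\frac{\delta_r\rho}r+\frac{\delta_r\sqrt N\rho}r1_{\sqrt N\rho\le2r}\Big].$$
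For fixed $r$, the bracket sums over dyadic $\rho$ to $O(\delta_r)$. By (7), $\sum_\rho\tau(a,\rho)^2=o(1)$, where the sum is over the dyadic $\rho\le1$ for which $a$ is $\rho$-pinched.

Call a dyadic cube $R\subset Q_0$ *heavy* if $\mu\{P\subset R\}\ge\varepsilon^4\ell(R)^k$. By (8), atoms with $\ell(R)$-pinched position carry at least half of this mass. Among those positions choose the *marked point* $y_R$ minimizing $\tau(\cdot,\ell(R))$, and call the minimum $\tau_R$. Bounding the minimum by the average gives
$$\tau_R=o(1),\qquad\sum_{\text{heavy }R\subset Q}\tau_R^2\,\ell(R)^k=o(1)\ell(Q)^k. \tag{9}$$
Let $Y_\rho=\{y_R:\ell(R)=\varepsilon^2\rho\}$. We will use the following fact.

**(Span)** *Let a family of atoms with $\ell(P)\le2\rho$, positioned in a ball of radius $3\rho$, have mass at least $\varepsilon\rho^k$. Then the points $y_R\in Y_\rho$ whose cubes contain a member of the family are not all within $\varepsilon^2\rho$ of one $(k-1)$-plane.*

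Indeed, by (5), the cubes of side $\varepsilon^2\rho$ near such a plane carry mass $O(\varepsilon^2\rho^k)$. So do the cubes that are not heavy. Atoms larger than these cubes carry $o(1)\rho^k$, by (6).

## 5. The geometry of pinched points

*Adapted coordinates* at $(a,r)$ have origin $\hat a$ and unit length $r$. We write $X=(w,z)\in\mathbb R^2\times\mathbb R^k$, where $\{w_2=0\}$ is the tangent plane at $\hat a$ and $w_2$ increases into $D$. Suppose $\delta(a,r)<1$ and that $\lambda$ from Lemma 3(b) is at least $N/2$. Define
$$d\omega=\frac{|X|^{-\lambda}1_{\{1/3<|X|<3\}}\,d\nu}{N\nu(B_1)},\qquad\eta=\delta(a,r)+\frac1N,$$
$$g_r(b,a)=\sup_{r/10\le s\le10r}\big(m(b,s)-m(a,s)\big).$$
If $|b-a|\le r/20$, $\kappa\ge0$, and $|X-\hat b|\le|X|-\kappa$ on a set $F$, then
$$\omega(F)\le\exp\big(N[g_r(b,a)-c\kappa+C\eta]\big). \tag{10}$$
This follows from $|X|^{-\lambda}\le e^{-cN\kappa}|X-\hat b|^{-\lambda}$, the layer-cake formula and Lemma 3(b).

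**Lemma 4 (propagation along a half-circle).** *There is $\gamma_0(d)>0$ such that the following holds. Let $\gamma\le\gamma_0$ and $\eta\le\gamma^{30}$. Let $Z_0=(w^0,0)$ with $|w^0|=1$ and $w^0_2\ge0$. Then $\mathcal O=B(Z_0,\gamma)\cup\{|z|>\gamma^2\}$ satisfies*
$$\omega(\mathcal O)\ge\exp(-\gamma^{-30}N\eta).$$

*Proof.* **The weight.** Let $G$ be the positive Green function of the annulus $\{1/2<|w|<2\}$, and let $\bar w^0$ be the reflection of $w^0$ in $\{w_2=0\}$. Put
$$\psi_0=C\big[G(w,w^0)+G(w,\bar w^0)\big]+|w|^2+2w_2,$$
with $C$ so large that $\psi_0\ge12$ for $0.9\le|w|\le1.1$. In a fixed neighbourhood of the two boundary circles, $\psi_0\le9$.

Work at distance at least $\gamma/40$ from the poles, and in $|z|\le4\gamma^2$. Let $\psi=\psi_0+C'\gamma^{-2}|z|^2$. Then $\psi_0\le\psi\le\psi_0+1\lesssim\log(1/\gamma)$, and $|\nabla^j\psi|\lesssim\gamma^{-j}$ for $1\le j\le4$.

The trace of $\psi''$ on every two-plane is at least $4$. Indeed, let $s$ be the sum of the squared lengths of the $z$-components of an orthonormal basis of the plane. The trace is at least $\Delta_w\psi_0-s\|\psi_0''\|+2C'\gamma^{-2}s$, which is at least $4$ for large $C'$.

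Also $\partial_{w_2}\psi=2$ on $\{w_2=0\}$, so $\partial_{\mathbf n}\psi\le-1$ on $\partial D$. Set
$$K=\gamma^{-10}N\eta\in[\gamma^{-10},\gamma^{20}N],\qquad\Phi=-\tfrac\lambda2\log|X|+K\psi .$$
Since $|X\cdot\mathbf n|\lesssim\eta$, we have $\partial_{\mathbf n}\Phi\le0$ on $\partial D$. Moreover $|\nabla\Phi|\approx N$.

**The Carleman estimate.** Take a cutoff $\chi$ supported well inside the working region, with $|\nabla\chi|^2+|\nabla^2\chi|\lesssim\gamma^{-4}$. Choose it equal to $1$ except close to the two circles, where $|z|\ge2\gamma^2$, and where $w$ is within $\gamma/10$ of a pole. Put
$$W=e^\Phi\chi u,\qquad S=\Delta W+|\nabla\Phi|^2W,\qquad S'=-2\nabla\Phi\cdot\nabla W-(\Delta\Phi)W.$$
Then $S+S'=e^\Phi\Delta(\chi u)$ in $D$. Integrate by parts on $D+he_d$ and let $h\downarrow0$. This gives
$$\int_DSS'=2\int_D\big[\Phi''(\nabla W,\nabla W)+\Phi''(\nabla\Phi,\nabla\Phi)W^2\big]-\frac12\int_D(\Delta^2\Phi)W^2-\int_{\partial D}|\nabla W|^2\partial_{\mathbf n}\Phi .$$
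Let $\mathbf r=X/|X|$ and $\zeta=\lambda/(2|X|^2)+K(\psi''(\mathbf r,\mathbf r)-2)$. Then
$$\Phi''+\zeta I=\lambda|X|^{-2}\,\mathbf r\otimes\mathbf r+K\big(\psi''+(\psi''(\mathbf r,\mathbf r)-2)I\big)\ge KI,$$
because the second term is at least $2K$ on $\mathbf r^\perp$ and $N\gg K\gamma^{-4}$.

Next, $(\Phi''-\zeta I)(\mathbf r,\mathbf r)=2K$, and $\nabla\Phi$ makes an angle $O(K/(\gamma N))$ with $-\mathbf r$. Replacing $\mathbf r$ by the direction of $\nabla\Phi$ changes this value by $O(K^2\gamma^{-3}/N)\ll K$. So the bracket in the integral is at least
$$K|\nabla\Phi|^2W^2+\zeta\big(|\nabla\Phi|^2W^2-|\nabla W|^2\big).$$
The second term integrates to $\int\zeta SW-\frac12\int(\Delta\zeta)W^2$. Since $|\zeta|+|\Delta\zeta|+|\Delta^2\Phi|\lesssim N$, we obtain in $L^2(D)$
$$\|S+S'\|^2\ge\|S\|^2+cKN^2\|W\|^2-CN\|S\|\|W\|-CN\|W\|^2\gtrsim KN^2\|W\|^2 .$$

**Conclusion.** Estimate the left side by Caccioppoli's inequality on balls of radius comparable to $1/N$, on which $e^\Phi$ is comparable to a constant. The factors $N^2$ cancel, and $K$ absorbs the cutoff constants. For $F=\{0.95<|X|<1.05\}$ we get
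$$e^{24K}\omega(F\setminus\mathcal O)\le e^{20K}\omega(\mathbb R^d)+e^{CK\log(1/\gamma)}\omega(\mathcal O).$$
By (10) with $b=a$, $\omega(\mathbb R^d)\le e^{CN\eta}$. By Lemma 3(b), an outer shell of relative thickness $C\eta$ carries at least half the $\nu$-mass of its ball. Summing over $c/\eta$ disjoint shells gives $\omega(F)\ge e^{-CN\eta}$. Since $K\gg N\eta$, the lemma follows. ∎

Lemma 4 does not detect drops below $1/N$. The next lemma covers that range. In Lemmas 5 and 7, $T$ is a sufficiently large dimensional constant.

**Lemma 5 (cone splitting).** *Let $H\ge1$, and let $y_0,\dots,y_{d-1}$ be $r$-pinched with $|y_i-y_0|\le r/(100\sqrt N)$. Assume that:*

- *$\delta(y_i,\cdot)\le\delta<1$ on $[r,Tr]$, and $N\delta\le H$;*
- *$m(b,\cdot)\le m(y_0,\cdot)+H/N$ on $[r/2,4Tr]$, for $b=y_i$ and for $b=2y_0-y_i$.*

*Then the simplex with vertices $y_i$ has width at most $C(H)\,r\sqrt{\delta/N}$.*

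*Proof.* By (7) we may assume $\delta=o(1)$. Let $\Pi$ be the tangent plane at $\hat y_0$, raised by $200Tr\theta(100Tr)$, and let $X_i\in\Pi$ lie over $y_i$. The points $X_i$ and $2X_0-X_i$ are star centres for the radius $100Tr$. Passing to these centres changes the measures of the balls below by a factor at most $C(H)$.

By Lemma 3(b), on $[r/2,4Tr]$ the function $f(X_i,\cdot)$ varies by $O(N\delta)$, and $d+2f=(1+o(1))N$. Since $N\ge d+3$, we have $f^2-f\gtrsim N^2$.

Put $G_i=E_{X_i}u-f(X_i,r)u$, and let $R\in\{r,Tr\}$. By (1), there is $s\in[R,2R]$ such that all the balls $B^i=B(X_i,s)$ satisfy
$$\int_{B^i}G_i^2\le C(H)N\delta\,\nu(B^0).$$
Let $B'=B(X_0,(1-\kappa)s)$, where $\kappa=\min(M/N,1/(40\sqrt N))$ and $M=M(H)$ is large. Then $\nu(B^0)\le C(H)\nu(B')$. By (3) and Caccioppoli's inequality,
$$\int_{B'}|\nabla_\Pi u|^2\approx(N/R)^2\nu(B'),$$
with constants independent of $H$ and $T$.

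If $\kappa=1/(40\sqrt N)$, then $B'\subset B^i$. Otherwise the parallelogram law gives
$$B'\setminus B^i\subset B\big(2X_0-X_i,\,(1-\kappa)^2(1+1/N)s\big).$$
By hypothesis and Caccioppoli's inequality, the integral of $u^2+(R/N)^2|\nabla u|^2$ over this ball is at most $C(H)e^{-cM}\nu(B')$, with $C(H)$ independent of $M$. So for large $M$, the set $F=B'\cap\bigcap_iB^i$ satisfies $\nu(F)\ge\nu(B')/2$ and
$$\|\nabla_\Pi u\|_{L^2(F)}\approx(N/R)\|u\|_{L^2(F)},$$
again with constants independent of $H$ and $T$.

Now $G_0-G_i=(X_i-X_0)\cdot\nabla u-c_iu$ for constants $c_i$. If the width is $\ell>0$, every unit vector parallel to $\Pi$ is a combination of the $X_i-X_0$ with coefficients $O(1/\ell)$. So there is a vector $\xi$, independent of $R$, with
$$\|\nabla_\Pi u-\xi u\|_{L^2(F)}\le C(H)\ell^{-1}\sqrt{N\delta}\,\|u\|_{L^2(F)}.$$
If $\ell$ exceeds a large multiple of $r\sqrt{\delta/N}$, this gives $|\xi|\approx N/R$ for both $R=r$ and $R=Tr$. That is impossible for large $T$. ∎

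We use two elementary facts. If all simplices with vertices in a bounded set have width at most $\ell$, the set lies within $C\ell$ of a hyperplane. A simplex of width $\ell$ contains a ball of radius $c\ell$.

**Lemma 6.** *For $\rho\lesssim1$, the $\rho$-pinched points in a ball of radius $O(\rho)$ lie within $o(\rho)$ of a hyperplane of $\mathbb R^{d-1}$.*

*Proof.* Otherwise, along a sequence $p\to\infty$, the convex hull of $d$ such points $y_i$ contains a ball $B(b,\zeta\rho)$, with $\zeta>0$ fixed. If $N$ is bounded along a subsequence, this contradicts Lemma 5 with $r=C\sqrt N\rho$, since $H$ is bounded and $\delta=o(1)$.

So let $N\to\infty$. Fix $t\ll\zeta$ and put $r=\rho/t$. Apply Lemma 3(c) with $M\to\infty$ slowly, and Lemma 3(d). For dyadic $s\in[2^{-12}r,2^{12}r]$ they give
$$m(y_i,s)=m(y_0,s)+o(1),\qquad m(b,s)=m(y_0,s)+O(t^2).$$
Hence at $(b,r)$ we have $\lambda\ge N/2$, $\eta\lesssim t^2$ and $g_r(y_i,b)\lesssim t^2$.

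Apply Lemma 4 there with $\gamma=\gamma_0$ and $w^0=(1,0)$. Every $X\in\mathcal O\cap B_3$ has a tangential component of length at least $\gamma_0^2$. So $|X-\hat y_i|\le|X|-c\zeta t$ for some $i$. Comparing Lemma 4 with (10) gives $\zeta t\lesssim t^2$, a contradiction. ∎

Let $V\subset\mathbb R^{d-1}$ be a hyperplane. We say that a set $Y$ *surrounds $y$ along $V$, at scale $\rho$ and with accuracy $\beta$*, if:

- the points of $Y\cup\{y\}$ are $\rho$-pinched, within $\beta\rho$ of $V$, and within $60\rho$ of $y$;
- for each unit vector $\xi$ parallel to $V$, some $y'\in Y$ satisfies $|y'-y-50\rho\xi|\le3\rho$.

Let $r=\rho/t$. Take adapted coordinates at $(y,r)$ in which $\{w=0\}$ lies over the translate of $V$ through $y$. Suppose $\beta+t+\delta(y,r)\le c\gamma^2$. Using a fixed finite net of directions $\xi$, each $X\in B_3$ with $|z|>\gamma^2$ satisfies $|X-\hat y'|\le|X|-c\gamma^2t$ for one of boundedly many $y'\in Y$. So (10) gives
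$$\omega\{|z|>\gamma^2\}\le\exp\Big(N\big[\max_{y'\in Y}g_r(y',y)-c\gamma^2t+C\eta\big]\Big). \tag{11}$$

**Lemma 7 (transversal growth).** *Let $Y$ surround $y$ along $V$ at scale $\rho=tr$, with accuracy $o(1)$. Suppose the drops of $Y\cup\{y\}$ on $[r,Tr]$ are at most $\delta$, and $\delta+t^2+1/N\le ct$. If $b-y\perp V$ and $|b-y|\le\rho$, then*
$$g_r(b,y)\ge c|b-y|/r-C(\delta+1/N).$$

*Proof.* Take $\gamma=\gamma_0$. By Lemma 3(c), $g_r(y',y)\lesssim tT^{-1}\log T+\delta\log^2T$. Choose $T$ large and then $c$ small. Then the right side of (11) is less than half the lower bound in Lemma 4. Hence $\omega(B(Z_0,\gamma_0))\ge e^{-CN\eta}$ for both $w^0=(\pm1,0)$. On one of these two balls, $|X-\hat b|\le|X|-c|b-y|/r$. Apply (10). ∎

**Lemma 8 (away from the pinched set).** *Let $Z\in\overline D$ and $r=|Z-\hat y|$. Let $Y$ surround $y$ at scale $tr$ with accuracy $t$, and suppose $|Z-\hat y'|\ge r$ for all $y'\in Y$. Suppose the drops of $Y\cup\{y\}$ on $[r,r/t^2]$ are at most $t^{10}$.*

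*(i) If $t\le cN^{-C}$, then $Z\notin\mathcal C_{cr/N}(u)$.*

*(ii) If $N^{-1/2}\le t\le c$, $\gamma=t^{1/100}$ and $|Z-\hat a|\le\gamma r$, then $n(a,s)\lesssim\gamma N$ for all dyadic $s\le\gamma r$.*

*Proof.* Use the coordinates of (11). The $w$-components of the $\hat y'$ are $O(t^2)$, and the convex hull of their $z$-components contains the ball $\{|z|\le ct\}$. Since $2Z\cdot\hat y'\le|\hat y'|^2$, the point $Z$ is within $O(t)$ of a point $Z_0$ as in Lemma 4. Lemma 3(c) with $M=t^{-2}$ gives
$$|m(y',s)-m(y,s)|\lesssim t^2\qquad(r/100\le s\le100r). \tag{12}$$

(ii) Here $\eta\le2t^2$. Lemma 4, (11) and (12) give $\omega(B(Z_0,\gamma))\ge e^{-\gamma N}$. So $\nu(B(Z_0,\gamma))\ge e^{-C\gamma N}\nu(B_{1+30\gamma})$. This bounds $n(a,s)$ for the dyadic $s\in[10\gamma r,20\gamma r)$. Smaller radii follow from (2).

(i) Normalize $\nu(B_1)=1$. Then $\|u\|+N^{-1}\|\nabla u\|\lesssim1$ in $L^2(B_{1+10/N})$, and $|\nabla u|\lesssim N^d$ in $B_R$, where $R=1+9/N$.

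Take star centres within $O(t^{10})$ of $\hat y$ and of the $\hat y'$, and integrate (1) over radii in $[1+11/N,1+12/N]$. By (12) and Lemma 3(b), the values of $f$ at these centres agree up to $O(Nt^2)$. So for one constant $f\approx N$, in $L^2(B_{1+10/N})$,
$$\|X\cdot\nabla u-fu\|+\|\hat y'\cdot\nabla u\|\lesssim Nt^2,\qquad\text{and hence}\qquad\|\nabla_zu\|\lesssim Nt.$$
Put $s=t^{1/(4d)}$. The functions $X\cdot\nabla u-fu$ and $\nabla_zu$ are harmonic. So they and their gradients are $O(t^{1/2})$ on $F=\overline{B_R}\cap\{w_2\ge s\}$.

Let $\alpha$ be the polar angle of $w$. On the arc $F\cap\{|w|=R\}$, Laplace's equation becomes $\partial_\alpha^2u+f^2u=O(Nt^{1/2})$. Solve this equation, then integrate radially inwards in $\{z=0\}$, and then integrate in $z$. We get
$$u=A_0|w|^f\sin(f\alpha+\alpha_0)+O(Nt^{1/2})\quad\text{on }F.$$
On $B_1\setminus F$ we have $|u|\lesssim N^ds\ll1$. Since $\nu(B_1)=1$, it follows that $|A_0|\gtrsim1$. By the gradient bound, $u/A_0$ is therefore within $O(N^ds)$ of $|w|^f\sin(f\alpha+\alpha_0)$ on all of $D\cap B(Z,1/N)$.

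After dilating this ball to unit size, the model function has bounded $C^2$ norm and gradient of length comparable to $1$. By the compactness in (R), the two gradients are as close as we wish on the ball of half the radius, once $N^ds$ and $1/p$ are small. This proves (i). ∎

## 6. A stopping time

Let $A=10^4d$, let $\rho_0\in[4d,8d)$ be dyadic, and put $\rho_j=2^{-j}\rho_0$. Let $S_0$ be the family of all atoms in $Q_0$. We construct $S_0\supset S_1\supset\cdots$ with the following property, which holds for $j=0$.

**(∗)** *If $P\in S_j$, then $\ell(P)\le\rho_j$, and the atoms $P'$ with $\ell(P')\le2\rho_j$ and $|a_{P'}-a_P|\le3\rho_j$ have mass at least $\varepsilon\rho_j^k$.*

Given $S_j$, choose a maximal $\rho_j$-separated set of its positions. Each chosen point $x_v$ defines a *node* $v$ of level $j$ and radius $\rho_v=\rho_j$. Put
$$Y(v)=(Y_{\rho_j}\cup Y_{\rho_{j+1}})\cap B(x_v,2A\rho_j),$$
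and let $\tau_v$ be the largest of the corresponding numbers $\tau_R$. Choose a hyperplane $V_v$ minimizing
$$\beta_v=\rho_j^{-1}\max\{\operatorname{dist}(y,V_v):y\in Y(v)\cap B(x_v,100\rho_j)\}.$$

A point $b\in V_v\cap B(x_v,A\rho_j)$ is *light* if the atoms of $S_j$ positioned in $B(b,\rho_j)$ have mass less than $\varepsilon\rho_j^k$. The node $v$ is *porous* if it has a light point.

An atom $P\in S_j$ with $|a_P-x_v|\le\rho_j$ is *stray at $v$* if $\ell(P)=\rho_j$ or $\operatorname{dist}(a_P,V_v)>\rho_j/4$.

To obtain $S_{j+1}$, delete all stray atoms and all atoms positioned within $\rho_j/2$ of a light point. The position of a surviving atom projects to a point of a nearby $V_v$ that is not light. So (∗) persists.

The construction has the following properties.

**(P1)** A ball of radius $s\ge\rho_j$ contains $O(\varepsilon^{-1}(s/\rho_j)^k)$ nodes of level $j$. If $S_j\ne\emptyset$, then $\varepsilon\lesssim N^{-p}\rho_j/r_*$. Both follow from (∗) and (6). Thus $r_*=o(\rho_j/N)$, and every atom is eventually deleted.

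**(P2)** Every $\rho_v$-pinched point of $B(x_v,3A\rho_v)$ is within $o(\rho_v)$ of $V_v$, by Lemma 6 and (Span). In particular $\beta_v=o(1)$ and $\operatorname{dist}(x_v,V_v)\le5\rho_v$. By (8), the atoms stray at $v$ have mass $o(1)\rho_v^k$.

**(P3)** If $\rho_{v'}\in\{\rho_v,\rho_v/2\}$ and $|x_v-x_{v'}|\le10\rho_v$, then $V_v$ and $V_{v'}$ are within $C_\varepsilon(\beta_v+\beta_{v'})\rho_v$ of each other in $B(x_v,3A\rho_v)$. Indeed, both approximate the points given by (Span) at $v'$.

**(P4)** Let $Y^*_j$ be the set of points of $Y_{\rho_j}$ within $2\rho_j$ of a node of level $j$. If $v$ has level $j$ and is not porous, every point of $V_v\cap B(x_v,A\rho_j)$ is within $2\rho_j$ of $Y_j^*$, by (Span). So every $\rho_j$-pinched point of $B(x_v,100\rho_j)$ is surrounded along $V_v$ by a subset of $Y(v)\cap Y_j^*$, at scale $\rho_j$ and with accuracy $o(1)$.

## 7. Decay of flatness

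Put $q=L^{-3/4}$. Given a node $v=v_0$, choose for each $l\geq 1$ with $L^l\rho_v\le\rho_0$ a node $v_l$ of radius $L^l\rho_v$ within $L^l\rho_v$ of $x_v$. Let $l(v)$ be the least $l\ge1$ for which $v_l$ is porous or does not exist. Define $\bar\tau_v^{5/2}=\sum_lq^l\tau_{v_l}^{5/2}$, so that $\bar\tau_v=o(1)$.

**Lemma 9.** *If $v$ is not porous, then $\beta_v\le Cq^{l(v)}+C_{\varepsilon,L}\bar\tau_v$.*

*Proof.* Let $\rho=\rho_v$ and $t=\max(\bar\tau_v,c_1N^{-1/2})$, with $c_1=c_1(d)$ small. Put $r_l=L^l\rho/t$ and $Y^l=\bigcup_{i\le l}Y(v_i)$. The set $Y^l$ has diameter at most $6AL^l\rho$. Define
$$\delta_l=\sup\{\delta(y,s):y\in Y^l,\ r_l\le s\le T^2Lr_l\},\qquad\eta_l=\delta_l+t^2+1/N,$$
$$\Omega_l=\sup\{|m(y,s)-m(y',s)|:y,y'\in Y^l,\ r_l/100\le s\le100Tr_l\}.$$
By (T1),
$$\delta_l\le t^2+C_{\varepsilon,L}\,t^{-1/2}\sum_{i\le l}L^{(l-i)/2}\tau_{v_i}^{5/2}.$$
Since $qL^{1/2}\le1/2$, we get $\delta_0<1$ and $\sum_lq^l\eta_l\le C_{\varepsilon,L}t^2$.

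**Step 1: the oscillation contracts.** Whenever $\delta_l<1$, Lemma 3(c) gives
$$\Omega_l\le qt+C_L\eta_l. \tag{13}$$
Suppose also that $v_{l+1}$ exists and is not porous, and that $\eta_{l+1}\le ct$. We claim that
$$\Omega_l\le q\Omega_{l+1}+C_L(\eta_l+\eta_{l+1}). \tag{14}$$

Let $y,y'\in Y^l$ and $\alpha=6A/L$. By (P4), there is $\bar y\in\operatorname{conv}Y(v_{l+1})$ such that $b=(1-\alpha)y+\alpha\bar y$ and $y'$ have the same projection on $V_{v_{l+1}}$. By (P2), $|b-y'|=o(L^{l+1}\rho)$.

Put $h=m(y,\cdot)-m(y',\cdot)$, and let $R\in\{r_{l+1},Tr_{l+1}\}$. Lemma 7 gives $g_R(b,y')\ge-C\eta_{l+1}$. Lemma 3(d) bounds $m(b,\cdot)$ in terms of $m(y,\cdot)$; it applies because $\Omega_{l+1}\lesssim t+o(1)$ by Lemma 3(a). Together they give
$$\sup_{[R/10,10R]}h\ge-C(\Omega_{l+1}/L+\eta_{l+1}).$$
The same holds for $-h$. By continuity, $|h|\lesssim\Omega_{l+1}/L+\eta_{l+1}$ at some point in each of the two intervals, and these intervals are well separated.

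On $[r_l/100,10Tr_{l+1}]$, the function $h$ is within $C_L\eta_l$ of an affine function of $\log s$, by Lemma 3(b). Extrapolating from the two points costs a factor $C\log L$. Since $CL^{-1}\log L\le q$, (14) follows.

Iterate (14) for as long as it applies, and then use (13). If the iteration stops because $\eta_{l+1}>ct$, the term $qt$ in (13) is $O(\eta_{l+1})$. In every case,
$$\Omega_0+\eta_0\le q^{l(v)}t+C_{\varepsilon,L}t^2. \tag{15}$$

**Step 2: the oscillation controls flatness.** We claim that for $y,y'\in Y(v)\cap B(x_v,100\rho)$ and $s\in[r_0/2,4Tr_0]$,
$$\beta_v\lesssim(\Omega_0+\eta_0)/t,\qquad m(2y-y',s)\le m(y,s)+C(\Omega_0+\eta_0). \tag{16}$$
If $\eta_0>ct$, this follows from (P2) and Lemma 3(a).

Otherwise, (P4) provides $k+1$ points of $Y(v)$ spanning a simplex $\Sigma$ whose projection on $V_v$ contains $V_v\cap B(x_v,400\rho)$. Let $b(y)\in\Sigma$ have the same projection as $y$. Lemmas 7 and 3(d) give
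$$|b(y)-y|\lesssim(\Omega_0+\eta_0)r_0.$$
This is the first inequality. The second follows from Lemma 3(a) and (d), since $2b(y)-b(y')\in\Sigma$.

**Step 3: very small drops.** By (15) and (16), $\beta_v\le Cq^{l(v)}+C_{\varepsilon,L}t$. This proves the lemma if $t=\bar\tau_v$ or if $C_{\varepsilon,L}t\le q^{l(v)}$.

In the remaining case, $t=c_1N^{-1/2}\ge\tau_v$, and (15) gives $N(\Omega_0+\eta_0)\le H(\varepsilon,L)$. Since $\delta_0<1$, we have $Tr_0\le\sqrt p$. So (T3) bounds the drops of $Y(v)$ on $[r_0,Tr_0]$ by $C_\varepsilon\tau_v^2$. By (16), Lemma 5 applies at the radius $r_0=\sqrt N\rho/c_1$ to any $d$ points of $Y(v)\cap B(x_v,100\rho)$. It gives $\beta_v\le C_{\varepsilon,L}\tau_v$. ∎

## 8. Packing the porous nodes

For a ball $B$ of radius $s$, write $v\prec B$ if $x_v\in B$ and $\rho_v\le s$.

**Lemma 10.** *There is $C_*=C_*(d)$, independent of $\varepsilon$, such that for $L=L(\varepsilon)$ large and then $p$ large,*
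$$\sum_{v\text{ porous}}\rho_v^k\le C_*\rho_0^k,\qquad\sum_v(\beta_v^2+\tau_v^2)\rho_v^k\le\rho_0^k .$$

*Proof.* Consider only nodes of level at most $J$, and put
$$\Gamma_J=\sup_Bs^{-k}\sum_{\text{porous }v\prec B}\rho_v^k.$$
We prove $\Gamma_J\le C_*$ by induction, starting from $\Gamma_{-1}=0$. By (P1), the inductive hypothesis gives $\Gamma_J\le C_*+C/\varepsilon$.

We first show that for every ball $B$ of radius $s$,
$$\sum_{v\prec B}(\beta_v^2+\tau_v^2)\rho_v^k\le\big(C_\varepsilon/L+o(1)\big)s^k. \tag{17}$$
We may assume $s\le\rho_0$. The terms $\tau_v^2$ are handled by (9), since each heavy cube serves $O(1)$ nodes. The porous nodes contribute $o(1)\Gamma_Js^k$, by (P2).

For the other nodes use Lemma 9 and $\bar\tau_v^2\le\sum_lq^{4l/5}\tau_{v_l}^2$. Fix $l$. By (P1), the nodes $v$ with a given $v_l$ satisfy $\sum\rho_v^k\lesssim\varepsilon^{-1}\rho_{v_l}^k$. The nodes with $L^l\rho_v>s$ occupy $O(l\log L)$ levels, and on each level $\sum\rho_v^k\lesssim\varepsilon^{-1}s^k$. So the terms $\bar\tau_v^2$ contribute $o(1)s^k$, and the terms $q^{2l(v)}$ contribute at most
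$$C_\varepsilon\sum_{l\ge1}q^{2l}(\Gamma_J+l\log L)s^k\le C_\varepsilon s^k/L .$$
This proves (17).

Choose a light point $b_v$ for each porous node $v$. Nodes of later levels avoid $B(b_v,\rho_v/2)$. So two of the balls $B(b_v,\rho_v/4)$ can meet only if their radii are comparable, and each meets $O(1)$ others. They therefore split into $C(d)$ disjoint families. Fix one family, and let $\sigma$ give mass $\rho_v^k$ to each $b_v$ in it.

Suppose $b\in\operatorname{supp}\sigma$ and $\beta_\sigma(b,r)\ne0$. By disjointness, every $b_v\in B(b,r)$ has $\rho_v\le8r$. So there is a node $v'$, of radius comparable to $\min(r,\rho_0)$, such that all these $v$ satisfy $\rho_v\le\rho_{v'}$ and $|x_v-x_{v'}|\le2\rho_{v'}$.

Join $v$ to $v'$ by a chain of nodes $v''$, taking one at each intermediate level within $\rho_{v''}$ of $x_v$. By (P3) and Cauchy–Schwarz,
$$\operatorname{dist}(b_v,V_{v'})^2\le C_\varepsilon\rho_{v'}\sum_{v''\text{ in the chain}}\beta_{v''}^2\rho_{v''}.$$
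Each $v''$ is used by points $b_v$ of total mass $O(\Gamma_J\rho_{v''}^k)$. Hence
$$\beta_\sigma(b,r)^2\le C_\varepsilon r^{-k-2}\rho_{v'}\sum_{v''\prec B(x_{v'},4\rho_{v'})}\beta_{v''}^2\rho_{v''}^{k+1}.$$
Likewise, each $v'$ arises from points $b$ of total mass $O(\Gamma_J\rho_{v'}^k)$. Integrate in $b$ and $r$, and sum the geometric series in $\rho_{v''}/\rho_{v'}$. By (17),
$$\int_B\int_0^s\beta_\sigma(b,r)^2\frac{dr}r\,d\sigma(b)\le C_\varepsilon\sum_{v\prec CB}\beta_v^2\rho_v^k\le\big(C_\varepsilon/L+o(1)\big)s^k .$$
For large $L$ and $p$, (DR) therefore applies, after rescaling, to the part of the family with $v\prec B$, for any ball $B$. Adding the $C(d)$ families gives $\Gamma_J\le C_*$ with a dimensional $C_*$. This closes the induction, and (17) gives the second assertion. ∎

## 9. Proof of Proposition 2

Every atom is eventually deleted. We show that the deleted mass is less than $1$.

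**Atoms near light points.** The $\rho_v/2$-neighbourhood of the light points of $v$ is covered by $C(d)$ balls $B(b,\rho_v)$ with $b$ light. By Lemma 10, these deletions have total mass at most $C\varepsilon$, with $C$ independent of $\varepsilon$.

**Stray atoms.** Let $v$ have level $j$. Let $I=I(v)$ be the least $i\ge0$ for which some node $v'$ of level $j+i$ in $B(x_v,2A\rho_j)$ is porous or has $\beta_{v'}+\tau_{v'}>2^{-100i}$.

For every $i\le I$ there is a node of level $j+i$ within $14\rho_j$ of $x_v$. Indeed, let $v'$ be such a node with $i<I$. It is not porous, so the atoms of $S_{j+i}$ positioned in $B(x_{v'},6\rho_{v'})$ have mass at least $\varepsilon\rho_{v'}^k$. None of them is near a light point, and the stray ones have mass $o(1)\rho_{v'}^k$. So the next level has a node within $7\rho_{v'}$ of $x_{v'}$. In particular $I<\infty$, by (P1).

We claim that
$$\mu\{P\text{ stray at }v\}\le o(1)\,2^{-(k+201)I}\rho_j^k. \tag{18}$$
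If $I$ is bounded by a constant depending on $\varepsilon$, this is (P2). So let $I$ be large, and let $P$ be stray at $v$.

For a large $i<I$, choose $y\in Y^*_{j+i}$ minimizing $r=|Z_P-\hat y|$. The preceding paragraphs and (P4) give $r\le30\rho_j$. We also have $r\ge\rho_j/5$. This follows from (P2) if $\operatorname{dist}(a_P,V_v)>\rho_j/4$, and from the height of $Z_P$ if $\ell(P)=\rho_j$. Thus $t=\rho_{j+i}/r\approx2^{-i}$.

The point $y$ is within $2\rho_{j+i}$ of a node $v'$ of level $j+i$ that is not porous and has $\beta_{v'}+\tau_{v'}\le2^{-100i}$. By (P4), points of $Y^*_{j+i}$ surround $y$ with accuracy $t$. By (T2), all these points have drops at most $C_\varepsilon2^{-200i}t^{-3}\le t^{10}$ on $[r,r/t^2]$. So Lemma 8 applies with $Z=Z_P$.

First take $i=I-1$. Since $Z_P\in\mathcal C_{r_*}(u)$ and $r_*=o(\rho_j/N)$, part (i) forces $N\ge2^{cI}$.

Next take $i=\lfloor c'I\rfloor$, with $c'$ so small that $t\ge N^{-1/2}$. Put $\gamma=2^{-i/100}$, and consider the dyadic cubes $Q$ whose side is a small fixed multiple of $\gamma\rho_j/p$, rounded to a dyadic number. By part (ii), each such $Q$ containing an atom stray at $v$ has $N(Q)\le C\gamma N$. Apply (5) to these cubes and (6) to the atoms larger than them:
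$$\mu\{P\text{ stray at }v\}\lesssim\frac p\gamma\big((C\gamma)^p+N^{-p}\big)\rho_j^k\lesssim p\,2^{-cpI}\rho_j^k .$$
This proves (18).

Now let $v'$ be a node that defines $I(v)$. By (18),
$$\mu\{P\text{ stray at }v\}\le o(1)\,2^{-I(v)}\big(1_{v'\text{ porous}}+\beta_{v'}^2+\tau_{v'}^2\big)\rho_{v'}^k .$$
For each $v'$ and each value of $I$ there are $O(1)$ possible nodes $v$. By Lemma 10, the stray atoms have total mass $o(1)$.

Altogether $1=\mu(S_0)\le C\varepsilon+o(1)$. This is false if we choose $\varepsilon$ small, then $L$ large, and then $p$ large, all depending only on $d$. Proposition 2 follows, and with it Theorem 1. ∎
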